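\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}
\newtheorem{pro}{\sc Proposition}
\theoremstyle{definition}
\newtheorem{rem}{\sc Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\varsigma}
\newcommand{\tet}{\vartheta}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\ri}{ri}
\allowdisplaybreaks

\begin{document}

\title[Incomplete Radner equilibria with general utilities]{Incomplete Radner equilibria with general utilities and quasilinear parabolic systems discontinuous in the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

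\begin{abstract}
We prove that a Radner equilibrium exists generically in a continuous-time incomplete market with wealth effects. The time horizon and the numbers of investors and assets are arbitrary, and so are the utilities, provided their absolute (or relative) risk aversion is bounded. Investors bear uninsurable risk and face position limits, and genericity refers to their beliefs. The equilibrium is obtained from a quasilinear parabolic system whose principal part is a discontinuous function of the gradient. We solve this system, together with the associated fully coupled forward--backward SDE, by replacing the gradient with a non-local term and freezing that term.
\end{abstract}

\maketitle

\section{Introduction}

The usual way to construct an equilibrium in an incomplete Brownian market is to assume exponential utilities. Demand then does not depend on wealth, and the problem reduces to a system of backward SDEs, or of semilinear parabolic PDEs \cite{Zit,KXZ,XZ}. With other utilities, the distribution of wealth becomes a state variable. One arrives at a fully coupled forward--backward SDE (FBSDE) whose forward volatility depends on the martingale part of the backward component, and this dependence is not continuous. As far as we know, there is no general existence theorem for such economies.

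In this article, we obtain one for the following economy with $m$ investors and $K$ risky assets on an arbitrary interval $[0,T]$:
\begin{equation}\label{econ}
\begin{cases}
d\xi_t=\mu^0(t,\xi_t)\,dt+\sig^0(t,\xi_t)\,dW_t,\\
dS_t=\lambda_t\,dt+\Gamma(t,\xi_t)\,dW_t,\\
dV^i_t=(V^i_t)^{\iota}\big[(\pi^i_t,dS_t)+\mu^i(t,\xi_t)\,dt+(\sig^i(t,\xi_t),dW_t)\big],\quad i=1,\dots,m.
\end{cases}
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion and $\xi$ is an exogenous factor in $\R^l$. The $\R^K$-valued process $S$ is the cumulative return of short-lived assets in zero net supply, as in \cite{Zit,KXZ,XZ}, and the interest rate is zero. Investor $i$ has wealth $V^i$ and position $\pi^i$. We treat additive income ($\iota=0$) and proportional income ($\iota=1$) together. The investor believes that $W$ has drift $\beta^i(t)$ and maximizes the expectation of $U_i(\xi_T,V_T^i)$ under this belief. The unknown is the risk premium $\lambda$ that clears the market.

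The PDE associated to this problem is the $\R^m$-valued system
\begin{equation}\label{PDE}
\pl_tu^i+\tfrac12\tr\big(a\,\pl^2_{xx}u^i\big)+\big(b+\kappa^i,\pl_xu^i\big)-\tfrac12\big(a\,\pl_xu^i,\pl_xu^i\big)=0,\qquad u(T,\cdot)=h,
\end{equation}
on $[0,T]\times\R^n$, where $a$, $b$, and $\kappa^i$ are evaluated at $(t,x,\pl_xu)$. The function $e^{-u^i}$ represents the marginal utility of investor $i$.

For finite event trees, existence goes back to Radner \cite{Rad}, who bounded the positions, and to Duffie and Shafer \cite{DS}, who considered generic economies. In continuous time, the incomplete case is a long-standing problem; see the discussions in \cite{AR,XZ,ESX}. After the first results \cite{Zit,CL,KXZ}, global existence was proved by Xing and \v Zitkovi\'c \cite{XZ} for a short-lived asset, by Weston and \v Zitkovi\'c \cite{WZ} for an annuity, and by Escauriaza, Schwarz, and Xing \cite{ESX} for one long-lived stock. All of these theorems require exponential or, more generally, cash-invariant preferences. A recent mean-field version \cite{HSZ} also rests on a system of backward SDEs. The results we know for other preferences rely on special structure, such as quadratic or mean--variance criteria \cite{CHM}, or two investors of whom one is barred from the stock market \cite{BC,GLL}. For general preferences, the equilibrium conditions are derived in \cite{Lya}.

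Our result (Theorem \ref{main}) needs no cash invariance, smallness, or monotonicity. For $\iota=0$ it covers all utilities with bounded absolute risk aversion. For $\iota=1$ it covers all utilities with bounded relative risk aversion, in particular power utilities with different exponents. An equilibrium exists whenever $\beta=(\beta^1,\dots,\beta^m)$ satisfies an explicit irregularity condition that does not involve the other data. This condition holds on a dense $G_\delta$ set of continuous functions, and it holds almost surely once an arbitrarily small multiple of a Brownian path is added to any given $\beta$.

The theorem has the following limits. Positions are bounded, as in \cite{Rad}, although the bounds are arbitrary. The uninsurable risk is non-degenerate, although it may be arbitrarily small. Consumption takes place at time $T$. The wealth equations are solved in the weak sense, and uniqueness is not claimed. Smooth beliefs, including common beliefs, are not irregular, and for them we obtain only approximate equilibria (Remark \ref{approx}).

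The article thus makes two contributions. The first is an existence theorem for system \eqref{PDE} with Borel coefficients; it solves a multidimensional FBSDE in a weak formulation similar to that of \cite{WaZ}. The second is the generic existence of equilibrium for \eqref{econ}.

Our approximation step borrows a device from the method by which Shamarova and S\'a Pereira \cite{SP} extended the four step scheme \cite{MPY} to FBSDEs with jumps. They collect the increments of $u$ in a non-local term $\tet_u$, freeze it in the coefficients, and then apply estimates for systems with a common principal part \cite{LSU}. Our economy has no jumps, but we introduce such a term on purpose, in place of the gradient in the matrix $a$. The theorems of \cite{SP} do not apply, because $\tet_u$ now enters the principal part and the estimates must survive as the increments shrink. Neither do we obtain a uniform gradient bound. We prove instead that the gradients converge in measure, and that their limit is $\frac12$-H\"older continuous in time outside sets of small measure. Such a function cannot follow an irregular $\beta$, so it avoids the discontinuities of the coefficients. The plan of showing that a solution avoids the discontinuities appears in \cite{ESX}, where it is carried out by unique continuation.

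Section \ref{s2} deals with system \eqref{PDE}. In Section \ref{s3}, we construct the coefficients that correspond to \eqref{econ} and prove the existence of equilibrium.

\section{Quasilinear parabolic systems discontinuous in the gradient}\label{s2}

In this section, $a$, $b$, $\kappa^1,\dots,\kappa^m$ are abstract Borel functions of $(t,x,p)\in[0,T]\times\R^n\times\R^{m\times n}$. The values of $a$ are symmetric $n\times n$ matrices, and those of $b$ and $\kappa^i$ lie in $\R^n$.

\subsection{Steps of the proof}
\begin{itemize}[leftmargin=*]
\item[1.] \textit{Non-local approximation.} We replace $\pl_xu$ in $a$ by increments $\tet_u$ and freeze them, following \cite{SP}. The increments are taken at a slightly later time, so no fixed point argument for $\tet_u$ is needed.
\item[2.] \textit{Maximum principle.} Since $h$ is unbounded and $b$ grows with the gradient, we estimate $u-h$ and the energy of $u$ together.
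\item[3.] \textit{H\"older estimate.} We combine the Krylov--Safonov theorem with a BMO change of measure. This step adapts an argument of Delarue \cite{Del}; see also \cite{Jac}.
\item[4.] \textit{Gradient estimate.} We apply the $W^{2,\eps}$ estimate \cite{Lin,Wan,Dan} to the functions $\pm u^i+\gamma|u|^2$, which are familiar from \cite{LSU}.
\item[5.] \textit{Existence.} We pass to the limit in the coefficients and then, by Krylov's method \cite{Kry}, in the diffusions.
\end{itemize}

\subsection{Notation}
We write $(\cdot,\cdot)$ for the scalar product and $|\cdot|$ for the Euclidean norm of a vector or matrix. The Lebesgue measure of a set $F$ is $|F|$. The rows of $p\in\R^{m\times n}$, regarded as vectors of $\R^n$, are $p^1,\dots,p^m$, and $e_1,\dots,e_n$ is the standard basis. Further,
\[
\R^n_T=[0,T]\times\R^n,\qquad Q_r(t,x)=[t,t+r^2]\times\overline B_r(x).
\]
The space $C_b^\infty$ consists of bounded smooth functions with bounded derivatives of all orders, and $\mathcal E(\cdot)$ is the stochastic exponential. Unless stated otherwise, constants in this section depend only on $n$, $m$, $T$, and the numbers $\nu$, $L$ below. They never depend on the approximation index $k$.

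\subsection{Non-local approximation}
Assume the following for some constants $\nu\in(0,1]$ and $L>0$.
\begin{itemize}
\item[\bf(A1)] $\nu I\le a(t,x,p)\le\nu^{-1}I$.
\item[\bf(A2)] $|b(t,x,p)|\le L(1+|p|)$ and $|\kappa^i(t,x,p)|\le L$.
\item[\bf(A3)] Each component of $h:\R^n\to\R^m$ is Lipschitz with constant $L$.
\end{itemize}
Write $\Phi=(a,b,\kappa^1,\dots,\kappa^m)$.

\begin{lem}\label{moll}
There are functions $\Phi_k=(a_k,b_k,\kappa_k^1,\dots,\kappa_k^m)\in C_b^\infty$ that satisfy (A1), and (A2) with $2L$ in place of $L$, such that $b_k$ and $\kappa_k^i$ vanish for $|p|\ge k+1$. Moreover, the following holds for a.e.\ $(t,x)$. If $\Phi(t,x,\cdot)$ is continuous at $p$ and $p_k\to p$ along a subsequence, then $\Phi_k(t,x,p_k)\to\Phi(t,x,p)$ along that subsequence.
\end{lem}

\begin{proof}
Multiply $b$ and $\kappa^i$ by $1_{\{|p|\le k\}}$, and mollify all coefficients in $p$ with radius $1/k$. The resulting functions $\tilde\Phi_k$ have the stated convergence property at every $(t,x)$. For fixed $k$, they are bounded, and Lipschitz in $p$ uniformly in $(t,x)$. Extend them to $t\in\R$ by their values at the endpoints, and mollify in $(t,x)$ to obtain $\Phi_k$. Using a finite net in $\{|p|\le k\}$, we can take the radius so small that
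\[
\int_{[0,T]\times B_k(0)}\ \sup_{|p|\le k}|\Phi_k-\tilde\Phi_k|\,dt\,dx\le2^{-k}.
\]
The integrand then tends to zero a.e.
\end{proof}

Truncate the components of $h$ at $\pm k$ and mollify with radius $1/k$. This gives $h_k\in C_b^\infty$ satisfying (A3), with $|h_k^i|\le k$ and $h_k\to h$ locally uniformly. Let $t_j=jT/k^2$. For $t\in[t_{j-1},t_j)$, define the $m\times n$ matrix $\tet_u(t,x)$ by
\[
\tet_u(t,x)\,e_\ell=k\big(u(t_j,x+e_\ell/k)-u(t_j,x)\big),\qquad \ell=1,\dots,n.
\]
Consider the non-local problem
\begin{equation}\label{PDEk}
\begin{cases}
\pl_tu^i+\frac12\tr(\alpha_k\pl^2_{xx}u^i)+\big((b_k+\kappa_k^i)(t,x,\pl_xu),\pl_xu^i\big)-\frac12(\alpha_k\pl_xu^i,\pl_xu^i)=0,\\
\alpha_k(t,x)=a_k(t,x,\tet_u(t,x)),\qquad u(T,\cdot)=h_k.
\end{cases}
\end{equation}
At the times $t_j$, the symbol $\pl_t$ means the right derivative.

\begin{lem}\label{solv}
Problem \eqref{PDEk} has a continuous solution $u_k$ that is of class $C_b^\infty$ on each strip $[t_{j-1},t_j]\times\R^n$.
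\end{lem}

\begin{proof}
We use backward induction on $j$. Suppose that $u(t_j,\cdot)\in C_b^\infty$ is known and $|u^i(t_j,\cdot)|\le k$. On the $j$th strip, $\tet_u$ is then frozen and $\alpha_k$ is a given $C_b^\infty$ function. Let $\chi$ be a positive smooth function on $\R$ that is constant near $\pm\infty$ and equals the identity on $[e^{-k},e^k]$. Consider the system
\[
\pl_tv^i+\tfrac12\tr(\alpha_k\pl^2_{xx}v^i)+\big((b_k+\kappa^i_k)(t,x,P),\pl_xv^i\big)=0,\qquad v^i(t_j,\cdot)=e^{-u^i(t_j,\cdot)},
\]
where $P$ has rows $P^i=-\pl_xv^i/\chi(v^i)$. It is semilinear, and its nonlinearity is a $C_b^\infty$ function of $(t,x,v,\pl_xv)$. The contraction principle and the Schauder estimates \cite[Ch.~IV]{LSU} give a $C_b^\infty$ solution on the strip. Each $v^i$ solves a scalar linear equation with bounded coefficients and no zero order term, so $e^{-k}\le v^i\le e^k$. Hence $\chi(v^i)=v^i$, and $u^i=-\log v^i$ solves \eqref{PDEk} on the strip.
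\end{proof}

Put $p_k=\pl_xu_k$. Let $\PP_{t,x}$ be the law of the diffusion $X$ that starts from $x$ at time $t$ and has drift $b_k(s,X_s,p_k(s,X_s))$ and diffusion matrix $\alpha_k(s,X_s)$. These coefficients are bounded and Lipschitz in space, so $X$ is a strong Markov process. Denote its martingale part by $\bar X$. In the next two subsections, we write $p_s=p_k(s,X_s)$ and $Y_s=u_k(s,X_s)$. By It\^o's formula,
\begin{equation}\label{ito}
dY^i_s=\big[\tfrac12(\alpha_kp_s^i,p_s^i)-(\kappa_k^i,p_s^i)\big]ds+(p_s^i,d\bar X_s).
\end{equation}
We have $|(\kappa^i_k,p^i)|\le\frac14(\alpha_kp^i,p^i)+C_0$ with $C_0=4L^2/\nu$, and the drift of $e^{-2Y^i}$ equals $e^{-2Y^i}[(\alpha_kp^i,p^i)+2(\kappa_k^i,p^i)]$. Therefore,
\begin{equation}\label{sub}
Y^i_s+C_0s-\frac\nu4\int_t^s|p^i_r|^2dr\quad\text{and}\quad e^{-2Y^i_s+2C_0s}\quad\text{are submartingales.}
\end{equation}

\subsection{Maximum principle}
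We will use Khasminskii's lemma: if $f\ge0$ and $\E_{t,x}\int_t^\tau f(s,X_s)\,ds\le\frac12$ for all $x$ and all $t\in[\tau',\tau]$, then $\E_{t,x}\exp\int_t^\tau f(s,X_s)\,ds\le2$ for the same $(t,x)$.

\begin{thm}[Maximum principle]\label{max}
Assume (A1)--(A3). There are constants $C$ and $\Lambda$ such that for all $(t,x)\in\R^n_T$,
\begin{gather}
|u_k(t,x)-h_k(x)|\le C\sqrt{T-t},\label{sup}\\
\E_{t,x}\int_t^T|p_s|^2ds\le\Lambda,\qquad \E_{t,x}\exp\Big(\frac1{2\Lambda}\int_t^T|p_s|^2ds\Big)\le2.\label{bmo}
\end{gather}
Moreover, for all $\theta>0$ and $s,s'\in[t,T]$,
\begin{equation}\label{mom}
\E_{t,x}\exp\big(\theta\sup\nolimits_{r\in[t,T]}|X_r-x|\big)\le C_\theta,\qquad \E_{t,x}|X_s-X_{s'}|^4\le C|s-s'|^2.
\end{equation}
\end{thm}

\begin{proof}
Let $\tau\le T$ and suppose that $|u_k^i(\tau,\cdot)-h_k^i|\le\varrho$ for all $i$. For $\delta\in(0,1]$, set
\[
\Lambda_0=1+\sup\Big\{\E_{t,x}\int_t^\tau|p_s|^2ds:\ (\tau-\delta)^+\le t\le\tau,\ x\in\R^n\Big\}.
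\]
This number is finite by Lemma \ref{solv}. For $t$ in the indicated range,
\begin{equation}\label{young}
\theta\int_t^\tau|p_s|\,ds\le\frac1{2\Lambda_0}\int_t^\tau|p_s|^2ds+\frac{\theta^2\Lambda_0\delta}2 .
\end{equation}
Also, $|X_\tau-x|\le2L+2L\int_t^\tau|p_s|\,ds+|\bar X_\tau|$, and $\bar X$ has Gaussian tails by (A1). Khasminskii's lemma and the Cauchy--Schwarz inequality give
\[
2L\,\E_{t,x}|X_\tau-x|\le\log\E_{t,x}e^{2L|X_\tau-x|}\le C(1+\Lambda_0\delta).
\]
Since $|Y^i_\tau-h_k^i(x)|\le\varrho+L|X_\tau-x|$, the two submartingales \eqref{sub} yield
\[
-\varrho-C_1(1+\Lambda_0\delta)\le u_k^i(t,x)-h_k^i(x)\le\varrho+C_1(1+\Lambda_0\delta)-\frac\nu4\,\E_{t,x}\int_t^\tau|p_s^i|^2ds,
\]
where $C_1$ does not depend on $\varrho$ or $\delta$. Summing over $i$, we find
\[
\Lambda_0\le1+8m\nu^{-1}(\varrho+C_1+C_1\Lambda_0\delta).
\]
Take $\delta=\min\{1,\nu/(16mC_1)\}$. Then $\Lambda_0\le C(1+\varrho)$, and $|u_k-h_k|\le C(1+\varrho)$ for $t\in[(\tau-\delta)^+,\tau]$. The step $\delta$ is independent of $\varrho$. Starting from $\tau=T$ and $\varrho=0$, we therefore cover $[0,T]$ in a fixed number of steps. The Markov property gives the first bound in \eqref{bmo}, and Khasminskii's lemma gives the second.

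The first bound in \eqref{mom} follows from \eqref{bmo} as in \eqref{young}. The second follows from $(\int_s^{s'}|p_r|dr)^4\le|s-s'|^2(\int_t^T|p_r|^2dr)^2$ and the Burkholder--Davis--Gundy inequality. Together with $e^z\le1+ze^z$, they imply $\E_{t,x}e^{2L|X_T-x|}\le1+C\sqrt{T-t}$. Using \eqref{sub} on $[t,T]$, we obtain \eqref{sup}.
\end{proof}

\subsection{H\"older estimate}
We need three known facts. They are taken from \cite{KS}, \cite[Ch.~2]{Kry}, and \cite[Theorems 2.3 and 3.1]{Kaz}, respectively.

\begin{pro}\label{known}
In (a) and (b), let $X$ be a continuous $\R^n$-valued martingale with $\nu I\le d\langle X\rangle_s/ds\le\nu^{-1}I$.
\begin{itemize}
\item[(a)] Let $Q'=[t+2r^2,t+3r^2]\times\overline B_r(x)$, and let $F\subset Q'$ be closed with $|F|\ge\frac12|Q'|$. If $(s,X_s)$ starts in $Q_r(t,x)$, then it hits $F$ before leaving $Q_{2r}(t,x)$ with probability at least $\eta_0(n,\nu)>0$.
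\item[(b)] $\E\int_0^T1_F(s,X_s)\,ds\le C|F|^{1/(n+1)}$ for every Borel set $F\subset\R^n_T$.
\item[(c)] Let $N$ be a continuous martingale with $\E[\langle N\rangle_T-\langle N\rangle_\tau\,|\,\mathcal F_\tau]\le c$ for all stopping times $\tau\le T$. Then $\mathcal E(N)$ is a martingale, and $\E\,\mathcal E(N)_T^q\le c'$ for some $q>1$ and $c'$ depending only on $c$.
\end{itemize}
\end{pro}

Put $N=-\int(\alpha_k^{-1}b_k,d\bar X)$ and $\PP^0_{t,x}=\mathcal E(N)_T\cdot\PP_{t,x}$. Under $\PP^0_{t,x}$, the process $X$ is a martingale. By (A2), \eqref{bmo}, and the strong Markov property, part (c) applies to $N$ with $c$ independent of $k$, $t$, and $x$.

\begin{thm}[H\"older estimate]\label{hold}
Assume (A1)--(A3). For each $T'<T$, the functions $u_k$ are H\"older continuous on $[0,T']\times\R^n$ at distances less than one, uniformly in $k$. They are equicontinuous on $\R^n_T$.
\end{thm}

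\begin{proof}
By H\"older's inequality and part (c), $\PP^0(\Omega')\le C\,\PP(\Omega')^{1-1/q}$ for every event $\Omega'$. Hence the conclusion of part (a) holds for our diffusion, with some $\eta_1>0$ in place of $\eta_0$.

Let $r\le1$ and $Q_{2r}=Q_{2r}(t,x)\subset\R^n_T$. Denote by $u_-$ and $u_+$ the minimum and maximum of $u_k^i$ over $Q_{2r}$, and let $\omega=u_+-u_-$. By \eqref{sup} and (A3), $\omega\le C$. At least one of the sets $\{u^i_k\le u_+-\omega/2\}$ and $\{u^i_k\ge u_-+\omega/2\}$ fills half of $Q'$. Start the process from $z\in Q_r$ and stop it when it hits this part of $Q'$ or leaves $Q_{2r}$. In the first case, the first submartingale in \eqref{sub} gives
\[
u_k^i(z)\le u_+-\eta_1\omega/2+4C_0r^2.
\]
In the second case, the second submartingale gives
\[
e^{-2(u_k^i(z)-u_-)}\le e^{8C_0r^2}\big(1-\eta_1(1-e^{-\omega})\big),
\]
so that $u_k^i(z)\ge u_-+\frac12\eta_1e^{-C}\omega-4C_0r^2$. In both cases,
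\[
\osc_{Q_r}u_k^i\le(1-\eta)\osc_{Q_{2r}}u_k^i+4C_0r^2
\]
with a constant $\eta>0$. Iterating this inequality proves the first assertion. The second follows from the first, \eqref{sup}, and (A3).
\end{proof}

\begin{lem}\label{kry}
There is a continuous increasing function $\omega_0$ with $\omega_0(0)=0$ such that $\E_{0,x}\int_0^T1_F(s,X_s)\,ds\le\omega_0(|F|)$ for all $k$, $x$, and Borel sets $F$ of finite measure.
\end{lem}

\begin{proof}
Let $\mathbb Q=T^{-1}ds\otimes\PP_{0,x}$ and $\mathbb Q^0=T^{-1}ds\otimes\PP^0_{0,x}$. The entropy of $\mathbb Q$ relative to $\mathbb Q^0$ equals $\frac12\E_{0,x}\langle N\rangle_T\le C$. The entropy inequality gives $\mathbb Q(G)\log(1+1/\mathbb Q^0(G))\le C+\log2$ for every measurable $G$. It remains to take $G=\{(s,X_s)\in F\}$ and apply Proposition \ref{known}(b).
\end{proof}

\subsection{Gradient estimate}
For a cylinder $Q=(t_*,t_*+r^2)\times B_r(x_*)$, let
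\[
Q^*=(t_*+r^2/4,\,t_*+r^2/2)\times B_{r/2}(x_*).
\]
The next statement is the parabolic $W^{2,\eps}$ estimate \cite[Proposition 3.1]{Dan}, after scaling, time reversal, and a change of sign.

\begin{pro}\label{w2e}
Let $w\in C(\overline Q)$ satisfy $\pl_tw+\frac12\sup_{\nu I\le\alpha\le\nu^{-1}I}\tr(\alpha\,\pl_{xx}^2w)\ge0$ in $Q$ in the viscosity sense, and let $M>0$. Then, for all $(t,x)\in Q^*$ outside a set of measure at most $C(\sup|w|/M)^\eps$, there is $\zeta\in\R^n$ such that
\[
w(s,y)\le w(t,x)+(\zeta,y-x)+M(|y-x|^2+s-t)\quad\text{for all }(s,y)\in Q,\ s\ge t.
\]
The constants $C$ and $\eps>0$ depend only on $n$, $\nu$, and $r$.
\end{pro}

\begin{thm}[Gradient estimate]\label{grad}
Assume (A1)--(A3). There are countably many cylinders $Q\subset\R^n_T$, independent of $k$, such that the sets $Q^*$ cover $(0,T)\times\R^n$ and each $Q$ has the following property. Let $G_{k,M}$ be the set of $(t,x)\in Q^*$ such that
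\begin{equation}\label{exp}
\max_i\big|u^i_k(s,y)-u^i_k(t,x)-(p^i_k(t,x),y-x)\big|\le M(|y-x|^2+s-t)
\end{equation}
for all $(s,y)\in Q$ with $s\ge t$. Then $|Q^*\setminus G_{k,M}|\le C_QM^{-\eps}$ for all $k$ and $M$.
\end{thm}

\begin{proof}
Let $\mathcal L=\pl_t+\frac12\tr(\alpha_k\pl^2_{xx})$. By \eqref{PDEk}, $|\mathcal Lu_k^i|\le C_2(1+|p_k|^2)$. Set $\gamma=2C_2/\nu$ and $\delta=1/(4\gamma\sqrt m)$. By Theorem \ref{hold}, we can choose the cylinders so small that $\bar u=u_k-u_k(t_*,x_*)$ satisfies $|\bar u|\le\delta$ on $Q$ for all $k$. Then
\[
\gamma\mathcal L|\bar u|^2=2\gamma(\bar u,\mathcal Lu_k)+\gamma\sum_i(\alpha_kp_k^i,p_k^i)\ge2C_2|p_k|^2-\tfrac12C_2(1+|p_k|^2).
\]
Thus each of the $2m$ functions
\[
w=\pm\bar u^i+\gamma|\bar u|^2+2C_2t
\]
satisfies $\mathcal Lw\ge0$ everywhere in $Q$. If a smooth function touches $w$ from above, its time derivative at the contact point is at least the right derivative of $w$. So $w$ is a viscosity subsolution, also at the times $t_j$.

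Apply Proposition \ref{w2e} to these $2m$ uniformly bounded functions, with $M/2$ in place of $M$. Let $(t,x)$ lie outside all the exceptional sets. Necessarily $\zeta=\pl_xw(t,x)$. Put $\rho=u_k(s,y)-u_k(t,x)-p_k(t,x)(y-x)$. By the convexity of $|\cdot|^2$,
\begin{align*}
\tfrac M2(|y-x|^2+s-t)&\ge w(s,y)-w(t,x)-(\pl_xw(t,x),y-x)\\
&\ge\pm\rho^i+2\gamma(\bar u(t,x),\rho)\ge\pm\rho^i-\tfrac12\max_{i'}|\rho^{i'}|.
\end{align*}
Maximizing over $i$ and the sign gives \eqref{exp}.
\end{proof}

\subsection{Existence for the Cauchy problem}
Our last assumption replaces the continuity of the coefficients in $p$.
\begin{itemize}
\item[\bf(A4)] For each $x\in\R^n$ and each $\frac12$-H\"older continuous function $P:[0,T]\to\R^{m\times n}$, the map $\Phi(t,x,\cdot)$ is continuous at $P(t)$ for a.e.\ $t$.
\end{itemize}

\begin{lem}\label{conv}
Assume (A1)--(A4). Along a subsequence, $u_k$ converges locally uniformly on $\R^n_T$ to a function $u$, and $p_k$ converges a.e.\ to a Borel function $p$. Moreover, $p=\pl_xu$ a.e., and for a.e.\ $(t,x)$,
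\begin{equation}\label{coefconv}
\alpha_k(t,x)\to a(t,x,p(t,x)),\qquad (b_k,\kappa^i_k)(t,x,p_k(t,x))\to(b,\kappa^i)(t,x,p(t,x)).
\end{equation}
\end{lem}

\begin{proof}
The subsequence with $u_k\to u$ exists by \eqref{sup} and Theorem \ref{hold}. Fix one of the cylinders $Q$ of Theorem \ref{grad}. On $G_{k,M}\cap G_{k',M}$, inequality \eqref{exp} with $s=t$ and $y=x+\varrho e_\ell$, $0<\varrho<r/2$, gives
\[
|(p^i_k-p^i_{k'},e_\ell)|\le2\varrho^{-1}\sup\nolimits_Q|u_k-u_{k'}|+2M\varrho.
\]
Choosing first $M$ large and then $\varrho$ small, we see that $(p_k)$ is a Cauchy sequence in measure on $Q^*$. Next, for large $k$, use \eqref{exp} at the points $(t_j,x)$ and $(t_j,x+e_\ell/k)$. This gives $|\tet_{u_k}-p_k|\le CM/k$ on $G_{k,M}$. By the diagonal argument, along a further subsequence both $p_k$ and $\tet_{u_k}$ converge a.e.\ on $\R^n_T$ to the same Borel function $p$.

Let $G_M$ be the set of points at which $p_k\to p$ and which belong to infinitely many $G_{k,M}$. By Fatou's lemma, $|Q^*\setminus G_M|\le C_QM^{-\eps}$. At the points of $G_M$, inequality \eqref{exp} holds for $u$ and $p$; in particular, $p=\pl_xu$ there. Let $(t,x)$ and $(s,x)$ belong to $G_M$, with $s>t$, and put $y=x+\sqrt{s-t}\,e_\ell$. Then $(s,y)\in Q$. Expanding $u(s,y)-u(s,x)$ around each of the two points, we obtain
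\[
|(p^i(s,x)-p^i(t,x),e_\ell)|\le4M\sqrt{s-t}.
\]
Thus, for fixed $x$, the restriction of $p(\cdot,x)$ to $\{t:(t,x)\in G_M\}$ extends to a $\frac12$-H\"older continuous function on $[0,T]$. By (A4), $\Phi(t,x,\cdot)$ is continuous at $p(t,x)$ for a.e.\ $t$ in this set. Lemma \ref{moll} and Fubini's theorem now give \eqref{coefconv} a.e.\ on $G_M$. Since $M$ and $Q$ are arbitrary, the lemma follows.
\end{proof}

The following theorem says that $u$ solves \eqref{PDE} in the sense of the associated FBSDE. For a classical solution, property (iii) below is what It\^o's formula would give.

\begin{thm}[Existence for the Cauchy problem]\label{exist}
Assume (A1)--(A4), and let $u$ and $p$ be as in Lemma \ref{conv}. Then $u(T,\cdot)=h$ and $u-h$ is bounded. For each $x_0\in\R^n$, there is a continuous process $X$ with $X_0=x_0$ that has the following properties in its own augmented filtration. Here $p_t=p(t,X_t)$, and $a_t$, $b_t$, $\kappa^i_t$ are the coefficients evaluated at $(t,X_t,p_t)$.
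\begin{itemize}
\item[(i)] $\E[\int_\tau^T|p_t|^2dt\,|\,\mathcal F_\tau]\le\Lambda$ for all stopping times $\tau\le T$, and $\E\exp(\frac1{2\Lambda}\int_0^T|p_t|^2dt)\le2$.
\item[(ii)] $\bar X_t=X_t-x_0-\int_0^tb_s\,ds$ is a martingale with $\langle\bar X\rangle_t=\int_0^ta_s\,ds$.
\item[(iii)] Let $R^i_t=e^{-u^i(t,X_t)}$. Then $\sup_tR^i_t$ has moments of all orders, and $\bar R^i_t=R^i_t-\int_0^tR^i_s(\kappa^i_s,p^i_s)\,ds$ is a martingale with $\langle\bar R^i,\bar X\rangle_t=-\int_0^tR^i_s\,a_sp_s^i\,ds$.
\end{itemize}
\end{thm}

\begin{proof}
The assertions about $u$ follow from \eqref{sup}. Let $X^k$ be the $k$th diffusion started from $(0,x_0)$. By \eqref{mom}, the laws of $X^k$ are tight. Passing to a subsequence and using Skorokhod's representation, we may assume that $X^k\to X$ uniformly on $[0,T]$, a.s. The bound of Lemma \ref{kry} passes to $X$: for open sets by Fatou's lemma, and then for Borel sets by the regularity of Lebesgue measure.

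We claim that if Borel functions $f_k$ converge to $f$ a.e.\ on $\R^n_T$, then
\begin{equation}\label{meas}
f_k(t,X^k_t)\to f(t,X_t)\quad\text{in }dt\otimes\PP\text{-measure}.
\end{equation}
Indeed, fix a ball $B$ and $\delta>0$. By the theorems of Egorov and Lusin, there are a set $F$ with $|F|<\delta$ and a continuous function $g$ such that, on $([0,T]\times B)\setminus F$, we have $f=g$ and $f_k\to g$ uniformly. The expected time that $(t,X_t^k)$ or $(t,X_t)$ spends in $F$ is at most $\omega_0(\delta)$. The probability of leaving $B$ is uniformly small for large $B$. Finally, $g(t,X_t^k)\to g(t,X_t)$. This proves \eqref{meas}.

We apply \eqref{meas} to $p_k$ and to the functions in \eqref{coefconv}. By Fatou's lemma and \eqref{bmo}, we get the exponential bound in (i). We also get $\E[\psi\int_t^T|p_s|^2ds]\le\Lambda\E\psi$ for every bounded continuous $\psi\ge0$ that depends on the path of $X$ up to time $t$. This gives the conditional bound for deterministic times, and right-continuity extends it to stopping times.

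Let $R^{k,i}_t=e^{-u^i_k(t,X^k_t)}$. These processes converge to $R^i$ uniformly, a.s. By \eqref{sup} and \eqref{mom}, their suprema are bounded in every $L^q$. By \eqref{ito}, the processes
\begin{gather*}
\bar X^k,\qquad \bar X^k(\bar X^k)^\top-\int_0^\cdot\alpha_k\,ds,\\
\bar R^{k,i}=R^{k,i}-\int_0^\cdot R^{k,i}(\kappa^i_k,p_k^i)\,ds,\qquad \bar R^{k,i}\bar X^k+\int_0^\cdot R^{k,i}\alpha_kp_k^i\,ds
\end{gather*}
are martingales in the filtration of $X^k$. All the integrands, including the drift of $X^k$, converge in measure and are bounded in $L^2(dt\otimes\PP)$. Hence, at each time, these martingales converge in probability. They are also bounded in $L^2$. Testing their increments against bounded continuous functionals of the past, we conclude that the limits are martingales in the filtration of $X$. This proves (ii) and (iii).
\end{proof}

\section{Radner equilibria with general utilities}\label{s3}

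We return to the economy \eqref{econ}. The initial values $\xi_0$ and $V_0^i$ are given, with $V_0^i>0$ if $\iota=1$. The state variable is $x=(\xi,y)\in\R^n$, $n=l+m$, where $y_i=V^i$ if $\iota=0$ and $y_i=\log V^i$ if $\iota=1$. For $\pi=(\pi^1,\dots,\pi^m)\in(\R^K)^m$, let $\sigma(t,\xi,\pi)$ be the $n\times d$ matrix whose first $l$ rows form $\sig^0$ and whose remaining rows are $\sig^i+\Gamma^\top\pi^i$. This is the volatility of the state.

We assume:
\begin{itemize}
\item[\bf(B1)] The functions $\mu^i$, $\sig^i$ ($0\le i\le m$), $\Gamma$, and $\beta^i:[0,T]\to\R^d$ are bounded and Borel. The functions $\sig^i$ and $\Gamma$ are $\frac12$-H\"older continuous in $t$ for each $\xi$, and $\mu^0$, $\sig^0$ are Lipschitz in $\xi$, uniformly in $t$.
\item[\bf(B2)] The positions of investor $i$ lie in a box $\Pi^i=\prod_{j=1}^K[\underline\pi^i_j,\overline\pi^i_j]$ that contains the origin. For each $j$, there is $i$ with $\overline\pi^i_j>0$.
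\item[\bf(B3)] The matrices $\Gamma\Gamma^\top$ and $\sigma\sigma^\top$ are positive definite, uniformly in $t$, $\xi$, and $\pi\in\prod_i\Pi^i$.
\item[\bf(B4)] The Borel function $U_i(\xi,c)$ is concave and differentiable in $c$, with $\pl_cU_i>0$; here $c\in\R$ if $\iota=0$ and $c>0$ if $\iota=1$. The function
\[
h^i(\xi,y)=-\log\big(c^{\iota}\,\pl_cU_i(\xi,c)\big),\quad\text{where } c=y_i\ (\iota=0),\quad c=e^{y_i}\ (\iota=1),
\]
is Lipschitz, and $|U_i(\xi,1)|\le Ce^{C|\xi|}$ for some $C$.
\end{itemize}

\begin{rem}
The condition on $\sigma$ holds if $\sig^0(\sig^0)^\top$ is uniformly positive definite and each investor has an idiosyncratic shock. By this we mean a coordinate of $W$ that enters \eqref{econ} only through $\sig^i$, with a coefficient bounded away from zero. For $\iota=0$, assumption (B4) holds for $U_i(\xi,c)=\tilde U_i(c+g^i(\xi))$ if the endowment $g^i$ is Lipschitz and $0\le-\tilde U_i''/\tilde U_i'\le C$. For $\iota=1$, it holds for $U_i=U_i(c)$ if $0\le-cU_i''/U_i'\le C$.
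\end{rem}

Consider a filtered probability space that satisfies the usual conditions and on which $W$ is a Brownian motion. Let $\lambda$ be progressively measurable, with $\E\exp(c\int_0^T|\lambda_t|^2dt)<\infty$ for some $c>0$. A \textit{strategy} of investor $i$ is a progressively measurable $\Pi^i$-valued process. The investor maximizes
\begin{equation}\label{util}
\E\big[H^i_T\,U_i(\xi_T,V_T^i)\big],\qquad H^i=\mathcal E\Big(\int_0^\cdot(\beta^i(t),dW_t)\Big).
\end{equation}
For every strategy, the supremum of the state has all exponential moments, so \eqref{util} is finite by (B4). By a \textit{Radner equilibrium} we mean such a space and such a process $\lambda$, together with strategies $\pi^1,\dots,\pi^m$, such that each $\pi^i$ maximizes \eqref{util} for the given $\lambda$ and the market clears:
\begin{equation}\label{clear}
\sum_{i=1}^m(V^i_t)^\iota\,\pi^i_t=0,\qquad t\in[0,T].
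\end{equation}

We call a bounded Borel function $\beta:[0,T]\to\R^N$ \textit{irregular} if, for all $\frac12$-H\"older continuous functions $\eta:[0,T]\to\R^N$ and $c:[0,T]\to\R$,
\begin{equation}\label{irr}
\big|\{t:\ \eta(t)\ne0,\ (\eta(t),\beta(t))=c(t)\}\big|=0.
\end{equation}
This notion is related to the true roughness of \cite{FS}. The next lemma shows that it is generic both in the sense of Baire and in the sense of prevalence \cite{HSY,AZ}.

\begin{lem}\label{generic}
Let $\beta_0$ be bounded and Borel, let $\eps>0$, and let $w$ be an $N$-dimensional Brownian motion. Then $\beta_0+\eps w$ is irregular a.s. Moreover, the irregular continuous functions form a dense $G_\delta$ subset of $C([0,T],\R^N)$.
\end{lem}

\begin{proof}
We may take $\eps=1$. Put $\beta=\beta_0+w$ and $\Theta=\prod_{j=1}^N[\frac{2j-1}{2N},\frac{2j}{2N}]$. For $t<T$, $0<r<T-t$, and $\theta\in\Theta$, let $\Delta$ be the $N\times N$ matrix with rows $r^{-1/2}(\beta(t+r\theta_j)-\beta(t))$. For $J\in\mathbb N$, let $\rho_J(t,r)$ be the proportion of those $\theta\in\Theta$ for which the smallest singular value of $\Delta$ exceeds $J$.

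We have $\Delta=D+G$, where $D$ is deterministic and $G$ has the law of the matrix with rows $w(\theta_j)$. The density of $G$ is bounded below on bounded sets, uniformly in $\theta\in\Theta$. Write $D=OD'$ with $O$ orthogonal and $D'$ symmetric non-negative. If $|G-(J+2)O|\le1$, then the smallest singular value of $\Delta$ is at least $J+1$. Hence $\E\rho_J(t,r)\ge c_J>0$ for all $t$ and $r$. So the event $\{\rho_J(t,1/k)\to0\}$ has probability less than one. By Blumenthal's law, it has probability zero. By Fubini's theorem, almost surely,
\begin{equation}\label{nonconv}
\rho_J(t,1/k)\not\to0\quad\text{for all $J$ and a.e.\ $t$.}
\end{equation}

Suppose that the set $E$ in \eqref{irr} has positive measure, and let $t\in E$ be a density point. For $s\in E$,
\[
|(\eta(t),\beta(s)-\beta(t))|\le|c(s)-c(t)|+|\eta(s)-\eta(t)|\,|\beta(s)|\le C|s-t|^{1/2}.
\]
Thus $|\Delta\,\eta(t)|\le C\sqrt N$ whenever all the points $t+r\theta_j$ lie in $E$. For $J>C\sqrt N/|\eta(t)|$, it follows that $\rho_J(t,r)\to0$ as $r\to0$. This contradicts \eqref{nonconv} and proves the first assertion, which also gives density.

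Finally, let $\mathcal N_J$ be the set of continuous $\beta$ for which $|\{|\eta|\ge1/J,\ (\eta,\beta)=c\}|\ge1/J$ for some $\eta$ and $c$ with $\frac12$-H\"older norms at most $J$. This set is closed, by the Arzel\`a--Ascoli theorem and the inequality $|\limsup E_k|\ge\limsup|E_k|$. The complement of $\bigcup_J\mathcal N_J$ is the set of irregular continuous functions.
\end{proof}

At each instant, market clearing will take the form of a finite-dimensional variational inequality. Let $\mathcal C\subset\R^N$ be a non-empty compact convex polytope, $A$ an $N\times N$ matrix, and $q\in\R^N$. Consider the problem
\begin{equation}\label{VI}
z\in\mathcal C,\qquad (q-Az,z'-z)\le0\quad\text{for all }z'\in\mathcal C.
\end{equation}
Its solutions are the fixed points of $z\mapsto\mathrm{proj}_{\mathcal C}(z+q-Az)$, so one exists by Brouwer's theorem.

For a non-empty face $F$ of $\mathcal C$, let $T_F$ be the linear space parallel to the affine hull $\aff F$. Let $N_F$ be the normal cone of $\mathcal C$ at the points of the relative interior $\ri F$. This cone spans $T_F^\perp$, and its relative boundary is the union of the cones $N_{F'}$ with $F'\supsetneq F$. A point $z\in\ri F$ solves \eqref{VI} if and only if $q-Az\in N_F$. We call $F$ \textit{regular} if $\ri F$ contains a solution and the affine map
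\[
\Psi_F:\aff F\times T_F^\perp\to\R^N,\qquad(z,\zeta)\mapsto Az+\zeta,
\]
is bijective. The solution in $\ri F$ is then unique.

Label each face by the set of inequalities defining $\mathcal C$ that are active on it, and fix an order on the labels. Let $z(A,q)$ be the solution in the relative interior of the first regular face. If no face is regular, let it be the lexicographically smallest solution. This is a semialgebraic, hence Borel, function of $A$, $q$, and the coefficients of the inequalities. Finally, let $\Sigma(A)$ be the union of those affine spaces
\[
A(\aff F)+T_{F'}^\perp,\qquad F\subset F'\ \text{faces of }\mathcal C,
\]
that are different from $\R^N$. The next lemma is a version of the familiar regularity of equilibria of generic finite games \cite{Har}.

\begin{lem}\label{select}
Let $q\notin\Sigma(A)$. Then, in a neighborhood of $(A,q)$, the function $z(\cdot,\cdot)$ is continuous and takes values in the relative interior of a single face.
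\end{lem}

\begin{proof}
If $F\subsetneq F'$, the space $A(\aff F)+T_{F'}^\perp$ has dimension less than $N$, so it does not contain $q$.

Let $z\in\ri F$ be a solution. Then $q\in A(\aff F)+T_F^\perp$, so this space is $\R^N$ and $\Psi_F$ is bijective. By the first observation, $q-Az\in\ri N_F$. Hence $F$ is regular, it remains regular for all nearby data, and the solution in $\ri F$ depends continuously on the data. In particular, a regular face exists.

Conversely, let $F'$ be regular for a sequence of data that converges to $(A,q)$. A limit point $z\in F'$ of the corresponding solutions satisfies $q-Az\in N_{F'}$. By the first observation, $z$ cannot lie in a smaller face. So $z\in\ri F'$, and $F'$ is regular for $(A,q)$. Thus the set of regular faces is constant near $(A,q)$, and the lemma follows.
\end{proof}

We now construct the coefficients of \eqref{PDE}. Fix $(t,x,p)$ with $x=(\xi,y)$, and define
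\begin{equation}\label{phi}
\phi^i(\pi)=\Gamma\big[\beta^i(t)-\sigma(t,\xi,\pi)^\top p^i-\iota(\sig^i+\Gamma^\top\pi^i)\big]\in\R^K .
\end{equation}
The vector $\lambda+\phi^i$ will be the marginal gain of investor $i$ from increasing the position. In the variables $z^i=e^{\iota y_i}\pi^i$, the map $\phi=(\phi^1,\dots,\phi^m)$ is affine. Write it as $q-Az$, with $N=mK$, and let
\[
\mathcal C=\Big\{z:\ z^i\in e^{\iota y_i}\Pi^i,\ \sum\nolimits_iz^i=0\Big\}.
\]
Let $\pi(t,x,p)$ be the position that corresponds to $z(A,q)$. With $\phi^i=\phi^i(\pi(t,x,p))$, put
\begin{equation}\label{lam}
\lambda_j(t,x,p)=-\max\{\phi^i_j:\ \pi^i_j<\overline\pi^i_j\},\qquad j=1,\dots,K.
\end{equation}
The maximum is over a non-empty set of indices $i$, by (B2) and $\sum_iz^i=0$. Define
\begin{equation}\label{coeff}
\begin{cases}
\sigma=\sigma(t,\xi,\pi(t,x,p)),\qquad a=\sigma\sigma^\top,\qquad\kappa^i=\sigma\beta^i(t),\\
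b=\big(\mu^0,\ \big(\mu^i+(\pi^i,\lambda)-\frac\iota2|\sig^i+\Gamma^\top\pi^i|^2\big)_{i=1}^m\big).
\end{cases}
\end{equation}

\begin{lem}\label{verify}
Assume (B1)--(B4). Then, for all $(t,x,p)$ and $i$,
\begin{equation}\label{foc}
(\lambda+\phi^i,\pi'-\pi^i)\le0\quad\text{for all }\pi'\in\Pi^i,
\end{equation}
and $|\lambda|\le C(1+|p|)$. The coefficients \eqref{coeff} and the function $h$ satisfy (A1)--(A3). If $\beta=(\beta^1,\dots,\beta^m)$ is irregular, then (A4) holds as well.
\end{lem}

\begin{proof}
By \eqref{lam}, $\lambda_j+\phi^i_j\le0$ if $\pi^i_j<\overline\pi^i_j$. Suppose that $\pi^i_j>\underline\pi^i_j$. If $i'\ne i$ and $\pi^{i'}_j<\overline\pi^{i'}_j$, we can transfer a small amount of asset $j$ from $i$ to $i'$ without leaving $\mathcal C$. So \eqref{VI} gives $\phi^{i'}_j\le\phi^i_j$. Hence $\lambda_j+\phi^i_j\ge0$, and \eqref{foc} follows. Since $\pi$ is bounded, \eqref{phi} and \eqref{lam} give the bound on $\lambda$, uniformly in $(t,x)$. Now (A1)--(A3) follow from (B1)--(B4).

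To check (A4), fix $x$, and hence $\mathcal C$, and let $p=P(t)$ be $\frac12$-H\"older continuous. Then $A=A(t)$ and $q=q(t)=q_0(t)+(\Gamma\beta^i(t))_{i=1}^m$, where $A$ and $q_0$ are $\frac12$-H\"older continuous. If $q(t)\notin\Sigma(A(t))$, then by Lemma \ref{select}, $\pi(t,x,\cdot)$ is continuous near $P(t)$, and the index sets in \eqref{lam} are constant there. So $\lambda$ and the coefficients \eqref{coeff} are continuous at $P(t)$. It remains to show that $q(t)\notin\Sigma(A(t))$ for a.e.\ $t$.

Suppose not. For faces $F\subset F'$, fix $z_F\in F$. Let $Z(t)$ be the matrix whose columns are a basis of $T_{F'}^\perp$ together with the images under $A(t)$ of a basis of $T_F$. There are finitely many faces and minors. Hence we can find $F\subset F'$, an integer $r<N$, an $r\times r$ minor of $Z$, and a set $E$ of positive measure such that for $t\in E$:
\begin{itemize}
\item $Z(t)$ has rank $r$, and the chosen minor is non-zero (it equals $1$ if $r=0$);
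\item $q(t)-A(t)z_F$ lies in the range of $Z(t)$.
\end{itemize}
Border the minor with one more fixed row and with the column $q(t)-A(t)z_F$. The resulting determinant vanishes on $E$. Expanding it along the new column gives
\[
\big(\zeta(t),q(t)-A(t)z_F\big)=0,\qquad t\in E.
\]
Each entry of $\zeta(t)=(\zeta^1,\dots,\zeta^m)\in(\R^K)^m$ is zero or, up to sign, a fixed minor of $Z(t)$, and one entry is the chosen minor. So $\zeta$ is $\frac12$-H\"older continuous on $[0,T]$ and does not vanish on $E$. We can rewrite the last identity as
\[
\sum\nolimits_i\big(\Gamma^\top\zeta^i(t),\beta^i(t)\big)=\big(\zeta(t),A(t)z_F-q_0(t)\big),\qquad t\in E.
\]
By (B3), $\Gamma^\top$ is injective, so $\eta=(\Gamma^\top\zeta^i)_{i=1}^m$ does not vanish on $E$. This contradicts \eqref{irr}.
\end{proof}

We can now prove the main theorem. Its verification step is the usual martingale argument for marginal utility; compare \cite{HHIRZ} for a single investor.

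\begin{thm}[Generic existence of equilibrium]\label{main}
Assume (B1)--(B4), and let $\beta=(\beta^1,\dots,\beta^m)$ be irregular. Then the economy \eqref{econ} has a Radner equilibrium for all initial values. In this equilibrium, $\lambda_t$ and $\pi^i_t$ are Borel functions of $(t,\xi_t,V_t^1,\dots,V_t^m)$, and $S$ has an equivalent martingale measure.

In particular, an equilibrium exists for all $\beta$ in a dense $G_\delta$ subset of $C([0,T],\R^{md})$ that does not depend on the other data. It also exists for $\beta=\beta_0+\eps w$, for every bounded Borel $\beta_0$, every $\eps>0$, and Wiener-almost every path $w$.
\end{thm}

\begin{proof}
\textit{Construction.} By Lemma \ref{verify}, Theorem \ref{exist} applies to \eqref{coeff}. Let $X$ be the process it provides, started from the given initial state. Put $\pi_t=\pi(t,X_t,p_t)$ and $\lambda_t=\lambda(t,X_t,p_t)$, and let $\sigma_t$ and $\phi^i_t$ be the corresponding values of $\sigma$ and $\phi^i$. Enlarge the space and the filtration by an independent $d$-dimensional Brownian motion $W'$; this preserves (i)--(iii). Define
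\[
dW_t=\sigma_t^\top a_t^{-1}d\bar X_t+(I-\sigma_t^\top a_t^{-1}\sigma_t)\,dW'_t,\qquad W_0=0.
\]
By L\'evy's theorem, $W$ is a Brownian motion. Properties (ii) and (iii) give
\begin{equation}\label{cov}
dX_t=b_t\,dt+\sigma_t\,dW_t,\qquad d\langle\bar R^i,W\rangle_t=-R^i_t\,\sigma_t^\top p_t^i\,dt.
\end{equation}
By \eqref{coeff}, the first identity says that the processes $\xi$ and $V^i$ read off from $X$ solve \eqref{econ}. The clearing condition \eqref{clear} holds by the definition of $\mathcal C$. The required integrability of $\lambda$ follows from (i) and Lemma \ref{verify}. By (i) and Proposition \ref{known}(c), $\mathcal E(-\int(\Gamma^\top(\Gamma\Gamma^\top)^{-1}\lambda,dW))_T$ is the density of an equivalent martingale measure for $S$.

\textit{Optimality.} Fix $i$ and let $M=H^iR^i$. Since $(\kappa^i_t,p^i_t)=(\beta^i(t),\sigma_t^\top p^i_t)$, property (iii) and \eqref{cov} show that the drift of $M$ vanishes. More precisely,
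\[
dM_t=H^i_t\,d\bar R^i_t+M_t(\beta^i(t),dW_t),\qquad d\langle M,W\rangle_t=M_t\big(\beta^i(t)-\sigma_t^\top p^i_t\big)dt.
\]
Since $u(T,\cdot)=h$, we also have $M_T=H^i_T\,(V_T^i)^\iota\,\pl_cU_i(\xi_T,V_T^i)$.

Let $\pi'$ be another strategy of investor $i$, and let $V'$ be its wealth for the same process $\lambda$. Put $D=(V'-V^i)/(V^i)^\iota$. Then $D_0=0$ and $1+\iota D>0$. By It\^o's formula,
\[
dD_t=(1+\iota D_t)\big(\pi'_t-\pi^i_t,\ dS_t-\iota\,\Gamma(\sig^i+\Gamma^\top\pi^i_t)\,dt\big).
\]
In view of \eqref{phi}, the drift of $MD$ equals
\[
M_t(1+\iota D_t)\,(\pi'_t-\pi^i_t,\ \lambda_t+\phi^i_t),
\]
which is non-positive by \eqref{foc}. The suprema of $M$ and $|D|$ have moments of all orders. Hence $MD$ is a supermartingale, and $\E[M_TD_T]\le0$. By concavity,
\[
\E\big[H^i_T\big(U_i(\xi_T,V'_T)-U_i(\xi_T,V^i_T)\big)\big]\le\E\big[H^i_T\,\pl_cU_i(\xi_T,V^i_T)(V'_T-V^i_T)\big]=\E[M_TD_T]\le0.
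\]
So $\pi^i$ is optimal. The statements on genericity follow from Lemma \ref{generic}.
\end{proof}

\begin{rem}\label{approx}
Let $\beta_0$ be any bounded Borel beliefs, for instance $\beta_0=0$, and let $\eps\in(0,1]$. By Lemma \ref{generic}, there is an irregular $\beta$ with $\sup|\beta-\beta_0|\le\eps$. In the equilibrium for $\beta$, the constant $\Lambda$ does not depend on $\eps$. So the terminal utilities of all strategies are bounded in $L^2$, uniformly in $\eps$. The densities $H_T^i$ for $\beta$ and $\beta_0$ differ by $O(\eps)$ in $L^2$. Hence, in the economy with beliefs $\beta_0$, the same prices and strategies clear the market exactly, and each investor is within $O(\eps)$ of the optimal utility.
\end{rem}

\begin{rem}
We close by explaining where the exponential case \cite{KXZ,XZ} differs from ours. For $\iota=0$ and constant risk aversions $\gamma_i>0$, one can look for $u^i$ in the form $\gamma_iy_i+\tilde u^i(t,\xi)$. The matrix $A$ is then block diagonal with blocks $\gamma_i\Gamma\Gamma^\top$, so \eqref{VI} has a unique solution that is Lipschitz in $q$, and \eqref{PDE} becomes semilinear. With wealth effects, $A$ contains the derivatives $\pl_{y_j}u^i$, for which we have no sign information. Without such information, \eqref{VI} need not have a continuous selection. For example, let $\mathcal C=[-1,1]$ and $A=-1$. The solutions are $z=-1$ for $q\le1$, $z=1$ for $q\ge-1$, and $z=-q$ for $|q|\le1$, and no continuous function of $q\in\R$ can be assembled from these branches. This is why Section \ref{s2} assumes (A4) in place of continuity.
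\end{rem}

\begin{thebibliography}{99}

\bibitem{AR} R.~M. Anderson, R.~C. Raimondo, Equilibrium in continuous-time financial markets: endogenously dynamically complete markets, \textit{Econometrica} 76 (2008).

\bibitem{AZ} R.~M. Anderson, W.~R. Zame, Genericity with infinitely many parameters, \textit{Adv. Theor. Econ.} 1 (2001).

\bibitem{BC} S. Basak, D. Cuoco, An equilibrium model with restricted stock market participation, \textit{Rev. Financ. Stud.} 11 (1998).

\bibitem{CL} J.~H. Choi, K. Larsen, Taylor approximation of incomplete Radner equilibrium models, \textit{Finance Stoch.} 19 (2015).

\bibitem{CHM} C. Czichowsky, M. Herdegen, D. Martins, Incomplete-market CAPM equilibria in continuous time, arXiv:2408.03134.

\bibitem{Dan} J.-P. Daniel, Quadratic expansions and partial regularity for fully nonlinear uniformly parabolic equations, \textit{Calc. Var. Partial Differential Equations} 54 (2015); arXiv:1309.3781.

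\bibitem{Del} F. Delarue, Estimates of the solutions of a system of quasi-linear PDEs. A probabilistic scheme, \textit{S\'eminaire de Probabilit\'es XXXVII}, Springer, 2003.

\bibitem{DS} D. Duffie, W. Shafer, Equilibrium in incomplete markets I, II, \textit{J. Math. Econom.} 14 (1985) and 15 (1986).

\bibitem{ESX} L. Escauriaza, D.~C. Schwarz, H. Xing, Radner equilibrium and systems of quadratic BSDEs with discontinuous generators, \textit{Ann. Appl. Probab.} 32 (2022).

\bibitem{FS} P. Friz, A. Shekhar, Doob--Meyer for rough paths, \textit{Bull. Inst. Math. Acad. Sin. (N.S.)} 8 (2013).

\bibitem{GLL} P. Guasoni, K. Larsen, G. Leoni, Existence of an equilibrium with limited stock market participation and power utilities, preprint, 2024.

\bibitem{Har} J.~C. Harsanyi, Oddness of the number of equilibrium points: a new proof, \textit{Internat. J. Game Theory} 2 (1973).

\bibitem{HHIRZ} U. Horst, Y. Hu, P. Imkeller, A. R\'eveillac, J. Zhang, Forward--backward systems for expected utility maximization, \textit{Stochastic Process. Appl.} 124 (2014).

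\bibitem{HSZ} U. Horst, E. Schmidek, H. Zhang, Multidimensional quadratic BSDEs with weak interactions and their applications in mean-field games of controls, arXiv:2606.27640.

\bibitem{HSY} B.~R. Hunt, T. Sauer, J.~A. Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, \textit{Bull. Amer. Math. Soc.} 27 (1992).

\bibitem{Jac} J. Jackson, On quasilinear parabolic systems and FBSDEs of quadratic growth, \textit{Ann. Appl. Probab.} 34 (2024).

\bibitem{KXZ} C. Kardaras, H. Xing, G. \v Zitkovi\'c, Incomplete stochastic equilibria for dynamic monetary utility, arXiv:1505.07224.

\bibitem{Kaz} N. Kazamaki, \textit{Continuous Exponential Martingales and BMO}, Lecture Notes in Math. 1579, Springer, 1994.

\bibitem{Kry} N.~V. Krylov, \textit{Controlled Diffusion Processes}, Springer, 1980.

\bibitem{KS} N.~V. Krylov, M.~V. Safonov, An estimate for the probability of a diffusion process hitting a set of positive measure, \textit{Dokl. Akad. Nauk SSSR} 245 (1979).

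\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov, N.~N. Ural'tseva, \textit{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{Lin} F.-H. Lin, Second derivative $L^p$-estimates for elliptic equations of nondivergent type, \textit{Proc. Amer. Math. Soc.} 96 (1986).

\bibitem{Lya} A. Lyasoff, General incomplete-market equilibria in continuous time, working paper, Boston University, 2019.

\bibitem{MPY} J. Ma, P. Protter, J. Yong, Solving forward-backward stochastic differential equations explicitly: a four step scheme, \textit{Probab. Theory Related Fields} 98 (1994).

\bibitem{Rad} R. Radner, Existence of equilibrium of plans, prices, and price expectations in a sequence of markets, \textit{Econometrica} 40 (1972).

\bibitem{SP} E. Shamarova, R. S\'a Pereira, Forward--backward SDEs with jumps and classical solutions to nonlocal quasilinear parabolic PDEs, \textit{Stochastic Process. Appl.} 130 (2020).

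\bibitem{WaZ} H. Wang, J. Zhang, Forward backward SDEs in weak formulation, \textit{Math. Control Relat. Fields} 8 (2018); arXiv:1712.08982.

\bibitem{Wan} L. Wang, On the regularity theory of fully nonlinear parabolic equations I, \textit{Comm. Pure Appl. Math.} 45 (1992).

\bibitem{WZ} K. Weston, G. \v Zitkovi\'c, An incomplete equilibrium with a stochastic annuity, \textit{Finance Stoch.} 24 (2020).

\bibitem{XZ} H. Xing, G. \v Zitkovi\'c, A class of globally solvable Markovian quadratic BSDE systems and applications, \textit{Ann. Probab.} 46 (2018).

\bibitem{Zit} G. \v Zitkovi\'c, An example of a stochastic equilibrium with incomplete markets, \textit{Finance Stoch.} 16 (2012).

\end{thebibliography}

\end{document}
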